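\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{algorithm}{Algorithm}[section]
\newtheorem{construction}{Construction}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{Bounded-Degree Spanning Subgraphs\\ in Multipartite Graph Traversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A traversal of an $r$-partite graph takes one vertex from each part. We ask which edge density between every two parts forces a traversal containing a given $r$-vertex graph $H$, and we prove asymptotically sharp analogues of the Bollob\'as--Eldridge--Catlin conjecture and of the bandwidth theorem. Among graphs of maximum degree $\Delta$, the $K_{\Delta+1}$-factor is asymptotically the hardest to force. Density $1-\frac1k+o(1)$ forces every $k$-colorable graph of bounded degree and sublinear bandwidth, and this is best possible for the $(k-1)$st power of a Hamilton cycle. We also find the limiting critical density for $F$-factors for every graph $F$, answering a question of McGuigan, and disprove a conjecture on Hamilton path traversals. The main proofs use Brouwer's fixed point theorem to balance a random homomorphism.
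\end{abstract}

\section{Introduction}\label{sec:intro}

The study of spanning subgraphs began with particular graphs, such as Hamilton cycles and clique factors, and grew into statements about whole classes of graphs. Bollob\'as and Eldridge \cite{be} and Catlin \cite{catlin} conjectured that an $n$-vertex graph of minimum degree at least $\frac{\Delta n-1}{\Delta+1}$ contains every $n$-vertex graph of maximum degree $\Delta$, so that clique factors are the hardest such graphs to find. For large $n$ this was proved for $\Delta=3$ by Csaba, Shokoufandeh, and Szemer\'edi \cite{css}, and for each fixed $\Delta$ in a recent preprint of Lin and Yang \cite{ly}. The bandwidth theorem of B\"ottcher, Schacht, and Taraz \cite{bst} says that minimum degree $(1-\frac1k+o(1))n$ forces every spanning $k$-colorable graph of bounded degree and bandwidth $o(n)$. (A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ places apart.)

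We prove counterparts of both statements for traversals. Let $G$ be an $r$-partite graph with parts $V_1,\dots,V_r$. A \emph{traversal} of $G$ is a subgraph induced by one vertex from each part, and it is an \emph{$H$-traversal} if it contains a copy of $H$. Write $d(X,Y)=\frac{e(X,Y)}{|X||Y|}$ and $d_r(G)=\min_{i<j}d(V_i,V_j)$. The \emph{critical density} of $H$ is
\[\pi_r(H)=\sup\{d_r(G): G\text{ is $r$-partite and has no $H$-traversal}\}.\]

Questions of this kind go back to Bollob\'as (\cite{bollobas}, p.~324). For a fixed graph $F$, Bondy, Shen, Thomass\'e, and Thomassen \cite{bondy} showed that
\begin{equation}\label{eq:ess}
\lim_{r\to\infty}\pi_r(F)=1-\frac1{\chi(F)-1}.
\end{equation}
Csikv\'ari and Nagy \cite{cn} used the local lemma to show that $\pi_r(H)\le 1-\frac1{4(\Delta-1)}$ for every $r$-vertex graph $H$ of maximum degree $\Delta\ge2$, even if the part containing each vertex of $H$ is prescribed.

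Asymptotically sharp results for spanning graphs have been limited to particular structures. Badakhshian, Falgas-Ravry, and Sharifzadeh \cite{bfs} studied connected and Hamiltonian traversals, and the limiting threshold for connectivity was found by Lengler et al.\ \cite{lengler}. McGuigan \cite{mcg} proved the conjecture from \cite{bfs} that $\pi_r(C_r)\to\frac12$, and showed that for $t\ge3$,
\begin{equation}\label{eq:kt}
\lim_{r\to\infty}\pi_{rt}(rK_t)=\alpha_t:=1-\frac{t-\sqrt{t^2-4}}2,
\end{equation}
where $rF$ denotes $r$ disjoint copies of $F$. Note that $1-\frac1{t-1}<\alpha_t<1-\frac1t$.

Our first theorem says that, asymptotically, no graph is harder to force than the clique factor with the same maximum degree.

\begin{theorem}\label{thm:degree}
For every $\Delta\ge2$ and $\ep>0$ there exists $r_0$ such that every graph $H$ with $r\ge r_0$ vertices and maximum degree at most $\Delta$ satisfies
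\[\pi_r(H)\le\alpha_{\Delta+1}+\ep.\]
If at least $r_0$ vertices of $H$ lie in no copy of $K_{\Delta+1}$, then $\pi_r(H)\le1-\frac1\Delta+\ep$.
\end{theorem}

The first constant is best possible by \eqref{eq:kt}. The second is best possible by \eqref{eq:ess}, since $H$ may contain $K_{\Delta+1}$. Taking $\Delta=2$ and $H=C_r$ recovers McGuigan's upper bound for $\pi_r(C_r)$.

When the bandwidth is small, the chromatic number takes the place of the maximum degree.

\begin{theorem}\label{thm:band}
For all $k,\Delta\ge2$ and $\ep>0$ there exist $\beta>0$ and $r_0$ such that the following holds. Let $H$ have $r\ge r_0$ vertices, maximum degree at most $\Delta$, and bandwidth at most $\beta r$. Suppose that $H$ is $k$-colorable, or becomes so after deleting an independent set of at most $\beta r$ vertices. Then $\pi_r(H)\le1-\frac1k+\ep$.
\end{theorem}

This applies, for example, to all large planar graphs of bounded degree \cite{bptw}. The constant is best possible for every $k$, as the following analogue of the P\'osa--Seymour conjecture (see \cite{kss2}) shows. Here $C_r^{k-1}$ is obtained from $C_r$ by joining all pairs of vertices at distance less than $k$.

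\begin{theorem}\label{thm:power}
For every $k\ge2$ we have $\lim_{r\to\infty}\pi_r(C_r^{k-1})=1-\frac1k$.
\end{theorem}

We next turn to factors. Besides cliques, McGuigan treated connected bipartite graphs other than stars and odd cycles of length at least 7, and asked about the general case.

\begin{question}[\cite{mcg}, Question 7.2]\label{q:factor}
Given a graph $F$ on $t$ vertices, to what value does $\pi_{rt}(rF)$ tend?
\end{question}

Let $\chi=\chi(F)\ge2$. For $p\in\{0,1\}$ and $m\ge1$, with $p=1$ if $\chi=2$, let $T_{p,m}$ consist of disjoint cliques $A,P,Q$ of sizes $\chi-2,p,m$, together with all edges between $A$ and $P\cup Q$. We say that $(p,m)$ \emph{obstructs} $F$ if for no $x\in V(F)$ is there a homomorphism $F-x\to T_{p,m}$ that maps $N(x)$ into $A\cup P$. The functions
\[h_{0,m}(z)=\frac{(1-z)^2}{\chi-2}+\frac{z^2}m,\qquad h_{1,m}(z)=\frac1{\chi-1}-\Big(1-\frac1m\Big)z^2\]
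are nonincreasing on $[0,\frac1{\chi-1}]$. Let $z_{p,m}$ be the unique solution of $h_{p,m}(z)=z$ in this interval.

\begin{theorem}\label{thm:factor}
Let $F$ be a graph with $t$ vertices and at least one edge. Then $\lim_{r\to\infty}\pi_{rt}(rF)=1-z(F)$, where
\[z(F)=\inf\Big(\Big\{\frac1{\chi-1}\Big\}\cup\{z_{p,m}:(p,m)\text{ obstructs }F\}\Big).\]
\end{theorem}

Evaluating $z(F)$ is a finite computation, because if $(p,\chi)$ obstructs $F$ then so does $(p,m)$ for every $m$. For $C_5$, the one cycle left open in \cite{mcg}, the limit is $\frac12$. For $K_{2,2,2}$ it is $\frac{3-\sqrt3}2\approx0.634$, which exceeds $\alpha_3\approx0.618$. So, in contrast to the minimum degree setting \cite{ay}, clique factors are not the hardest factors of a given chromatic number.

Theorems \ref{thm:degree} and \ref{thm:band} share a proof. There are two difficulties: the hypothesis gives no minimum degree, and in Theorem \ref{thm:degree} the graph $H$ may be an expander, which cannot be embedded piece by piece. Our advantage is that the hypothesis survives any reweighting of the parts. For each sufficiently spread weighting we construct a random homomorphism from $H$ to a reduced graph of $G$, whose law depends continuously on the weighting. Brouwer's theorem then supplies a weighting under which no part is overused. The remaining parts are covered by absorption, in the spirit of R\"odl, Ruci\'nski, and Szemer\'edi \cite{rrs}. Walks through overlapping cliques, which we use throughout, are standard in this area \cite{kss2,bst,ls}, and our use of constant-size samples is similar to that of Lang \cite{lang}.

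Section \ref{sec:prelim} contains notation and our main lemmas. We prove Theorems \ref{thm:degree}, \ref{thm:band}, and \ref{thm:power} in Section \ref{sec:main}, and Theorem \ref{thm:factor} in Section \ref{sec:factor}. Section \ref{sec:lemma} proves a symmetrization lemma needed in both sections. In Section \ref{sec:end} we disprove a conjecture from \cite{mcg} on Hamilton paths and list open problems.

\section{Preliminaries}\label{sec:prelim}

A \emph{subtraversal} is a subgraph with at most one vertex in each part. In constructions we allow the vertices of a part to carry weights summing to 1. This does not change $\pi_r$, since weights can be approximated by duplicating vertices (see \cite{bfs}).

Let $R$ be a graph. For $w,w'\in\mathbb R^{V(R)}$ define
\[q(w,w')=\sum_{(a,b):\,ab\notin E(R)}w(a)w'(b),\]
where the sum is over ordered pairs and includes those with $a=b$. We write $q(w)=q(w,w)$ and $q(a,w)=q(\one_a,w)$. Thus $q(a,w)$ is the weight of the non-neighbors of $a$. Let $\|w\|$ be the $\ell_1$-norm. A \emph{distribution} is a nonnegative vector of norm 1, and its edge density is $1-q(w)$.

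The first lemma is used to attach a prescribed vertex, whose non-neighborhood is $Z$, to the rest of a traversal.

\begin{lemma}\label{lem:sym}
Let $k\ge1$, $z_0<\frac1k$, and $Z\subset V(R)$, and let $w$ be a distribution with $q(w),w(Z)\le z_0$. Then there is a distribution $w'$ with $q(w'),w'(Z)\le z_0$ whose support is a disjoint union $A\cup P\cup Q$ satisfying the following:
\begin{enumerate}
\item $A\cup P$ and $A\cup Q$ are cliques, there are no edges between $P$ and $Q$, and $Q$ is the intersection of the support with $Z$.
\item $|A|\ge k-1$ and $|A\cup Q|\ge k+1$.
\item $w$ and the uniform distribution on $A\cup Q$ lie in the same connected component of the set of distributions with $q\le z_0$.
\end{enumerate}
\end{lemma}

The proof is a constrained form of the Motzkin--Straus argument \cite{ms}, and we postpone it to Section \ref{sec:lemma}.

\subsection{Cores and random homomorphisms}\label{sec:cores}

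Fix $k\ge2$ and $0<\tau<\frac1{10k}$, and set $T=\lceil4k/\tau^2\rceil$ and $\sigma=2^{-T}\tau/(4k)$. Let $\Omega(R)$ be the set of distributions $w$ with $q(w)\le\frac1k-10\tau$. The usual way to pass from density to minimum degree is to delete vertices of low degree. We need to do this continuously in $w$, and with constants independent of $R$.

\begin{algorithm}
Given $w\in\Omega(R)$, set $w^0=w$, and for $t=0,\dots,T$ let
\begin{align*}
g_w^t(a)&=\min\Big\{1,\ \max\Big\{0,\ \frac1\tau\Big(\frac{\|w^t\|}k-q(a,w^t)\Big)-1\Big\}\Big\},\\
w^{t+1}(a)&=w^t(a)-\tau\,(1-g^t_w(a))\,w^t(a).
\end{align*}
\end{algorithm}

\begin{definition}
Let $b^t(w)=\sum_a(1-g_w^t(a))w^t(a)$. A time $t\le T$ is \emph{calm} for $w$ if $b^t(w)<\frac\tau{4k}$. In that case we call $U^t(w)=\{a:g^t_w(a)>0\}$ a \emph{core} of $w$.
\end{definition}

Step $t$ removes weight $\tau b^t(w)$, so every $w\in\Omega(R)$ has a calm time. A \emph{random calm time} for $w$ equals $t$ with probability proportional to $\max\{0,\frac\tau{4k}-b^t(w)\}$. These probabilities are continuous in $w$.

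\begin{lemma}\label{lem:key}
Let $t$ be calm for $w\in\Omega(R)$, and let $C$ be the common neighborhood of at most $k$ vertices of $U^t(w)$. Let $w_1,\dots,w_l\in\Omega(R)$, where $l\le k+1$, satisfy $\|w_i-w\|\le\sigma$, and let $t_i\le t$ be calm for $w_i$. Then
\[\sum_{a\in C}w^t(a)\prod_{i=1}^l g_{w_i}^{t_i}(a)\ge\tau.\]
\end{lemma}

\begin{proof}
Let $\Psi(x)=q(x)-\|x\|^2/k$, and consider $y=w^s-w^{s+1}$. We have $\|y\|\le\tau$, and $\|w^s\|/k-q(a,w^s)<2\tau$ whenever $y(a)>0$. Hence
\[\Psi(w^{s+1})-\Psi(w^s)=2\sum_ay(a)\Big(\frac{\|w^s\|}k-q(a,w^s)\Big)+\Psi(y)\le5\tau\|y\|.\]
The total weight removed is at most 1, so $\Psi(w^t)\le-5\tau$ and $\|w^t\|\ge\|w^t\|^2\ge5k\tau$. Every $a\in U^t(w)$ has $q(a,w^t)<\|w^t\|/k-\tau$. It follows that $w^t(C)\ge k\tau\ge2\tau$.

For $w,w'\in\Omega(R)$ we have $|g^s_w(a)-g^s_{w'}(a)|\le\|w^s-w'^s\|/\tau$, so each step of the algorithm at most doubles distances. Since $w^t\le w^{t_i}$ pointwise,
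\[\sum_aw^t(a)(1-g^{t_i}_{w_i}(a))\le b^{t_i}(w_i)+2^T\sigma\le\frac\tau{2k}.\]
The $l$ factors therefore reduce $w^t(C)$ by at most $\tau$ in total.
\end{proof}

In particular, any set of at most $k$ vertices of a core has a common neighbor in that core.

\begin{definition}
For $\Omega'\subset\Omega(R)$, let $\K_R(\Omega')$ be the set of ordered $k$-cliques $\phi=(\phi_1,\dots,\phi_k)$ that lie in a core of some point of $\Omega'$. A \emph{walk} is a sequence of ordered $k$-cliques in which consecutive terms differ in at most one coordinate.
\end{definition}

\begin{lemma}\label{lem:walk}
If $\Omega'\subset\Omega(R)$ is connected, then any two members of $\K_R(\Omega')$ are joined by a walk in $\K_R(\Omega')$.
\end{lemma}

\begin{proof}
Suppose first that $\phi$ and $\phi'$ lie in one core and agree in their first $j-1$ coordinates. For $i=j+1,\dots,k$ in turn, replace $\phi_i$ by a vertex of the core adjacent to $\phi'_j$ and to the other $k-1$ current entries. We may then replace $\phi_j$ by $\phi'_j$. Repeating this gives a walk from $\phi$ to $\phi'$.

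Next, if $\|w-w'\|\le\sigma$ and $t\ge t'$ are calm for $w$ and $w'$ respectively, then Lemma \ref{lem:key} lets us choose a $k$-clique in $U^t(w)\cap U^{t'}(w')$ greedily. Finally, any two points of a connected set are joined within it by a \emph{$\sigma$-chain}, that is, a finite sequence with consecutive distances at most $\sigma$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $H$ have maximum degree at most $k$. Suppose each $x\in V(H)$ is given some $w_x\in\Omega(R)$ and a calm time $t_x$ for $w_x$, with $\|w_x-w_y\|\le\sigma$ for all $xy\in E(H)$. Then there is a random homomorphism $f:H\to R$ satisfying the following:
\begin{enumerate}
\item $f(x)\in U^{t_x}(w_x)$, and $\mathbb P(f(x)=a)\le w_x(a)/\tau$ for all $a$.
\item $f$ is generated from independent seeds, one for each vertex, and $f(x)$ depends only on the seeds, distributions, and times within distance $(k+1)(T+1)$ of $x$.
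\item For fixed times, the law of $f$ is continuous in the distributions $w_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_x=g^{t_x}_{w_x}$. Process the vertices in decreasing order of $t_x$, breaking ties by a fixed proper $(k+1)$-coloring. Choose $f(x)$ from the common neighborhood of the images of the earlier neighbors of $x$, taking $a$ with probability proportional to
\[w_x^{t_x}(a)\,g_x(a)\prod_{y\text{ a later neighbor of }x}g_y(a).\]
This rule ensures that every earlier neighbor of $x$ was mapped into $U^{t_x}(w_x)$. So by Lemma \ref{lem:key} the normalizing sum is at least $\tau$, which gives (1) and (3). For (2), note that the pair (time, color) changes strictly monotonically along any path that always steps to an earlier neighbor.
\end{proof}

Property (3) remains true if some of the times are random calm times, since the probability of a time is continuous and vanishes unless that time is calm.

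\subsection{The blow-up lemma}

A pair $(X,Y)$ is \emph{$(\eta,\rho)$-dense} if $d(X',Y')\ge\rho$ for all $X'\subset X$ and $Y'\subset Y$ with $|X'|\ge\eta|X|$ and $|Y'|\ge\eta|Y|$. We need a form of the blow-up lemma \cite{kss} in which the regularity parameter does not depend on the number of clusters. The following is the case $p=1$, without image restrictions, of the blow-up lemma for random graphs of Allen, B\"ottcher, H\`an, Kohayakawa, and Person.

\begin{lemma}[\cite{abhkp}]\label{lem:blow}
For all $\Delta,\Delta',\kappa\ge2$ and $\rho>0$ there is $\eta_0>0$ such that, for every $m_0$ and all sufficiently large $r$, the following holds. Let $R'\subset R^*$ be graphs on $[m]$, where $m\le m_0$ and $\Delta(R')\le\Delta'$. Let $H$ and $\Gamma$ be $r$-vertex graphs with vertex partitions $(X_j)_{j\in[m]}$ and $(Y_j)_{j\in[m]}$, where $|X_j|=|Y_j|\le\kappa|Y_{j'}|$ for all $j,j'$. Suppose that:
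\begin{enumerate}
\item $\Delta(H)\le\Delta$, and every edge of $H$ goes along $R^*$, meaning that it joins $X_j$ to $X_{j'}$ for some $jj'\in E(R^*)$.
\item Each $X_j$ has at least $|X_j|/\kappa$ vertices $x$ such that every edge of $H$ meeting $N(x)$ goes along $R'$.
\item $(Y_j,Y_{j'})$ is $(\eta_0,\rho)$-dense for all $jj'\in E(R^*)$.
\item $d(v,Y_{j'})\ge\rho$ for all $jj'\in E(R')$ and $v\in Y_j$.
\end{enumerate}
Then $\Gamma$ contains a copy of $H$.
\end{lemma}

\section{Bounded-degree traversals}\label{sec:main}

The upper bounds in Theorems \ref{thm:degree}--\ref{thm:power} all come from the following statement.

\begin{theorem}\label{thm:embed}
For all $\Delta\ge k\ge2$ and $\ep>0$ there exist $\beta>0$ and $r_0$ such that the following holds. Let $H$ have $r\ge r_0$ vertices, and suppose that either
\begin{enumerate}
\item[(a)] $H$ has maximum degree at most $k$ and contains no $K_{k+1}$; or
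\item[(b)] $H$ has maximum degree at most $\Delta$, bandwidth at most $\beta r$, and a proper coloring with colors $1,\dots,k+1$ that uses color $k+1$ at most $\beta r$ times.
\end{enumerate}
Then every $r$-partite graph $G$ with $d_r(G)\ge1-\frac1k+\ep$ has an $H$-traversal.
\end{theorem}

\subsection{The lower bound}

We first show that $\pi_r(C_r^{k-1})\ge1-\frac1k$ for $r\ge3k$, by extending Construction 3.4 of \cite{bfs}.

\begin{construction}\label{cons:power}
Let $V_i=\{x_i,y_i,a_i^1,\dots,a_i^{k-2}\}$ for $i\le r-2$, let $V_{r-1}=\{x_{r-1}\}$, and let $V_r=\{y_r\}$. Join all vertices in different parts except the pairs $a_i^la_j^l$ and $x_iy_j$, and then add the edge $x_{r-1}y_r$. This graph has $d_r(G)=1-\frac1k$.

Suppose a traversal contains $C_r^{k-1}$. Any $k-1$ consecutive vertices form a clique, so they include an $x$- or $y$-vertex. Hence the $x$- and $y$-vertices, in their cyclic order, form a cycle. This cycle passes through $x_{r-1}$ and $y_r$, so it has two edges joining an $x$-vertex to a $y$-vertex. But $G$ has only one such edge.
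\end{construction}

For $k=2$, every traversal of this graph has a bridge. Together with Theorem \ref{thm:band}, this shows that $\pi_r(H)=\frac12+o(1)$ for all 2-edge-connected bipartite graphs $H$ of bounded degree and bandwidth $o(r)$, such as square grids.

\subsection{Proof of Theorem \ref{thm:embed}}

Assume $\ep<\frac1k$, and use the notation of Section \ref{sec:cores} with $\tau=\ep/40$. Choose constants from right to left so that
\[\frac1r\ll\beta\ll\zeta\ll\xi\ll\frac1{M_0}\ll\eta\ll\delta\ll\theta\ll\gamma\ll\frac1L,\rho\ll\ep,\frac1\Delta.\]

The plan is as follows. We form a reduced graph $R$ of $G$, ignoring the parts, and find small subgraphs of $R$ that can each absorb most parts. We then map $H$ to $R$, sending a small independent set $J$ into these subgraphs, in such a way that the fractional demand on each part is slightly less than 1. A random choice of vertices meets this demand, leaving some vacancies among the positions for $J$. We fill the vacancies with the unused parts and apply Lemma \ref{lem:blow}.

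\subsubsection{The reduced graph}\label{sec:reduced}

By duplicating vertices, assume that all parts have the same size $n$, a multiple of $M_0!$. The regularity lemma (see \cite{ks}) partitions $V(G)$ into clusters $W_1,\dots,W_M$ of equal size, where $\frac1\eta\le M\le M_0$, so that all but $\eta M^2$ pairs are $\eta$-regular. Let $R$ be the graph on $[M]$ whose edges are the regular pairs of density at least $\rho$. For a regular pair and functions $\psi,\psi'$ with values in $[-1,1]$, we have
\begin{equation}\label{eq:reg}
\Big|\sum_{v\in W_c,\,v'\in W_{c'}}\big(\one_{vv'\in E(G)}-d(W_c,W_{c'})\big)\psi(v)\psi'(v')\Big|\le4\eta|W_c||W_{c'}|.
\end{equation}

Let $\D=\{u\in[0,1]^r:\sum_iu_i=\delta r\}$. For $u\in\D$ set $u(v)=u_i$ when $v\in V_i$, and let $\bar u(c)$ be the average of $u$ on $W_c$. Let $w_u$ be the distribution on $[M]$ proportional to $\max\{0,\bar u(c)-\delta^2\}$. It is continuous in $u$, and for constant $u$ it is the uniform distribution $\bar w$.

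\begin{claim}\label{claim:reduced}
For all $u,u'\in\D$ we have $q(w_u,w_{u'})\le\frac1k-\frac\ep2$. Moreover, each $V_i$ contains a vertex $v_i$ such that $Z_i=\{c:d(v_i,W_c)<\rho\}$ satisfies $\bar w(Z_i)\le\frac1k-\frac\ep2$.
\end{claim}

\begin{proof}
Let $\tilde w_u=\bar u/(\delta M)$, a distribution with $\|\tilde w_u-w_u\|\le2\delta$. Consider the sum of $u(v)u'(v')/(rn)^2$ over ordered pairs of adjacent vertices $v,v'$. By the density condition it is at least $(1-\frac1k+\ep)(\delta^2-\frac1r)$. By \eqref{eq:reg} it is at most $(1-q(\tilde w_u,\tilde w_{u'})+\rho)\delta^2+7\eta$. Comparing these gives the first statement.

By averaging, some $v_i\in V_i$ has degree at least $(1-\frac1k+\ep)(r-1)n$. Its degree is also at most $(1-\bar w(Z_i)+\rho)rn$, which gives the second.
\end{proof}

Let $\Omega_0$ be the connected component of $\Omega(R)$ containing $\bar w$, and let $\K=\K_R(\Omega_0)$. By the claim, $\Omega_0$ contains the segment from $\bar w$ to each $w_u$.

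\subsubsection{Constructing the absorbers}

A \emph{sample} is a sequence $S\in[M]^L$. We also write $S$ for its set of entries, and $w_S$ for its empirical distribution. We say that $S$ \emph{accepts} $V_i$ if $w_S(Z_i)\le\frac1k-\frac\ep4$. We call $S$ \emph{good} if $q(w_S)$ and $q(w_S,\bar w)$ are at most $\frac1k-\frac\ep4$ and $S$ accepts at least $0.9r$ parts.

For a good sample $S$, let $\Omega_S$ be the component of $\Omega(R[S])$ containing $w_S$, and let $\K_S=\K_{R[S]}(\Omega_S)$. The segment from $\bar w$ to $w_S$ lies in $\Omega(R)$, so $\Omega_S\subset\Omega_0$. Cores computed in $R[S]$ are the intersections with $S$ of those computed in $R$, so $\K_S\subset\K$.

\begin{claim}\label{claim:sample}
At least $90\%$ of all samples are good, and each part is accepted by at least $90\%$ of the good samples. If a good sample $S$ accepts $V_i$, then some $\phi\in\K_S$ has $\phi_2,\dots,\phi_k\notin Z_i$.
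\end{claim}

\begin{proof}
For a uniformly random $S$, each of $q(w_S)$, $q(w_S,\bar w)$, and $w_S(Z_i)$ has mean at most $\frac1k-\frac\ep2+\frac1L$ and variance $O(\frac1L)$. So each exceeds $\frac1k-\frac\ep4$ with probability at most $10^{-3}$. By Markov's inequality, $S$ accepts fewer than $0.9r$ parts with probability at most $10^{-2}$. The first sentence follows.

Now apply Lemma \ref{lem:sym} to $R[S]$, $w_S$, and $Z_i\cap S$, with $z_0=\frac1k-\frac\ep4$. The uniform distribution on the clique $A\cup Q$ lies in $\Omega_S$. For this distribution $g^0=1$ on $A\cup Q$, so time 0 is calm and $A\cup Q$ lies in a core. Take $\phi$ inside $A\cup Q$ with $\phi_2,\dots,\phi_k\in A$.
\end{proof}

A \emph{type} is a pair $(S,\phi)$ with $S$ good and $\phi\in\K_S$. A \emph{random type} is obtained by choosing a good $S$ uniformly and then $\phi\in\K_S$ uniformly. It satisfies
\begin{equation}\label{eq:spread}
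\mathbb P(c\in S)\le2L/M\qquad\text{for every }c\in[M].
\end{equation}

\subsubsection{Constructing random homomorphisms}

This is the only step in which cases (a) and (b) differ.

\begin{claim}\label{claim:hom}
There is an independent set $J\subset V(H)$ of size $\lfloor\gamma r\rfloor$ and, for each $u\in\D$, a random homomorphism $f:H\to R$ together with a type for each vertex of $J$, satisfying the following:
\begin{enumerate}
\item The type $(S,\phi)$ of each $x\in J$ is distributed as a random type, and we have $f(x)=\phi_1$ and $f(N(x))\subset\{\phi_2,\dots,\phi_k\}$.
\item For each $c$, the mean $e_c(u)$ of $|f^{-1}(c)\setminus J|$ is continuous in $u$. It is either $0$ or at least $2\xi r$, and it is at most $\frac r{4M}$ if $w_u(c)=0$.
\item Each $|f^{-1}(c)\setminus J|$, and the number of vertices of each type, has variance at most $2\sqrt\beta\,r^2$.
\end{enumerate}
\end{claim}

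\begin{proof}[Proof in case (a)]
For each type $(S,\phi)$, fix $w^*\in\Omega_S$ and a calm time $t^*$ such that $\phi$ lies in the core $U^*=U^{t^*}(w^*)\cap S$ of $R[S]$. Fix a shortest $\sigma$-chain in $\Omega_S$ from $w^*$ to $w_S$. Its even-numbered terms are pairwise more than $\sigma$ apart, so its length is bounded in terms of $L$ and $\sigma$.

Define the \emph{route} $w_{(0)},\dots,w_{(s)}$ of the type as follows. It begins with four copies of $w^*$ and follows the chain to $w_S$. It then goes in $\lceil2/\sigma\rceil$ equal steps to $\bar w$, and in as many equal steps to $w_u$. By repeating terms, we may take $s$ to depend only on $k$, $\ep$, and $L$.

Similarly, for each $\phi\in\K$ fix $w^*\in\Omega_0$ and a core $U^*=U^{t^*}(w^*)$ containing $\phi$. Define a route that begins with four copies of $w^*$, follows a fixed $\sigma$-chain in $\Omega_0$ to $\bar w$, and then goes to $w_u$ as before. These routes have a common length $s'$ depending only on $k$, $\ep$, and $M_0$. All routes are $\sigma$-chains in $\Omega_0$ that depend continuously on $u$.

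Greedily choose sets $J'$ and $J$, of sizes $\lfloor\sqrt\xi\,r\rfloor$ and $\lfloor\gamma r\rfloor$, so that the balls in $H$ of radius $s'$ about $J'$ and of radius $s$ about $J$ are all disjoint. Independently, give each $x\in J$ a random type and each $x\in J'$ a uniformly random $\phi\in\K$. A vertex at distance $j$ from the center of its ball receives the term $w_{(j)}$ of the center's route. Vertices outside the balls receive $w_u$. Vertices within distance 3 of a center receive that center's time $t^*$, and all others receive independent random calm times. Let $f$ be given by Lemma \ref{lem:hom}.

The vertices within distance 3 of a center $x$ are mapped into its core $U^*$. We redefine $f$ within distance 2 of $x$ by a fixed rule. As $H$ has no $K_{k+1}$, the graph $H[N(x)]$ has at most $k$ vertices and is not $K_k$, so it is $(k-1)$-colorable. Map it homomorphically into $\{\phi_2,\dots,\phi_k\}$, and map $x$ to $\phi_1$. Then map the vertices at distance 2 into $U^*$ greedily, using that any $k$ vertices of a core have a common neighbor in it. This gives (1).

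Continuity in (2) follows from Lemma \ref{lem:hom}(3) and the remark after that lemma. Every value of $f$ lies in a core of a point of $\Omega_0$, so it is the first entry of a member of $\K$. Every such entry $c$ has $e_c(u)\ge|J'|/M^k\ge2\xi r$.

Now let $w_u(c)=0$. No vertex outside the balls is mapped to $c$. If $x\in J$ has a sample not containing $c$, then every term of its route gives $c$ weight at most $\frac1M$. By Lemma \ref{lem:hom}(1) and \eqref{eq:spread},
\[e_c(u)\le\gamma r\,k^{s+1}\Big(\frac{2L}M+\frac1{\tau M}\Big)+\sqrt\xi\,r\,k^{s'+1}\le\frac r{4M}.\]
Here it is essential that $s$ does not depend on $M$. Finally, each image depends only on independent choices made within a distance that is bounded independently of $r$. So the variances in (3) are $O(r)$.
\end{proof}

\begin{proof}[Proof in case (b)]
Cut a bandwidth ordering into consecutive \emph{blocks} of $\lceil\sqrt\beta\,r\rceil$ vertices, the last possibly smaller. Let $X$ consist of the first $\lfloor\beta r\rfloor$ vertices of each block and all vertices of color $k+1$. Then $|X|\le3\sqrt\beta\,r$, and no edge of $H-X$ joins different blocks. Call a vertex \emph{far} if its distance from $X$ exceeds $M^k$. All but at most $\beta^{1/4}r$ vertices are far.

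Fix $\phi^*\in\K$, and let $\phi^*_{k+1}$ be a common neighbor of its entries in a core that witnesses $\phi^*\in\K$. By Lemma \ref{lem:walk}, for each $\phi\in\K$ we can fix a walk $(\phi^{(j)})$ in $\K$ with $\phi^{(0)}=\phi^{(1)}=\phi^*$ and $\phi^{(j)}=\phi$ for $M^k\le j\le\infty$.

Suppose each block is given a member of $\K$. If $x$ has color $l$, lies at distance $j$ from $X$, and belongs to a block given $\phi$, set $f(x)=\phi^{(j)}_l$. An edge meeting $X$ is mapped to an edge of the clique $\{\phi_1^*,\dots,\phi^*_{k+1}\}$. Any other edge lies in one block, and its ends use different coordinates of equal or consecutive terms of one walk. Hence $f$ is a homomorphism.

Choose disjoint families of blocks $\mathcal B$ and $\mathcal B'$, with total sizes in $[2k\gamma r,3k\gamma r]$ and $[2\sqrt\xi\,r,3\sqrt\xi\,r]$ respectively. Let $J$ consist of $\lfloor\gamma r\rfloor$ far vertices from $\mathcal B$ of a single color, which we may take to be color 1. Assign cliques to the blocks independently, as follows:
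\begin{itemize}
\item A block in $\mathcal B$ chooses a random type $(S,\phi)$ and receives $\phi$. Its vertices in $J$ receive this type.
\item A block in $\mathcal B'$ receives a uniformly random member of $\K$.
\item Any other block receives the clique obtained by applying Lemma \ref{lem:hom} to $K_k$, with all distributions equal to $w_u$ and one common random calm time. This clique belongs to $\K$ and lies in the support of $w_u$.
\end{itemize}
Then (1) holds, and (3) follows from the independence of the blocks. The first two assertions of (2) follow as in case (a), with the far vertices of $\mathcal B'$ in place of $J'$ (note that $\K$ is closed under permuting coordinates). If $w_u(c)=0$, then
\[e_c(u)\le\beta^{1/4}r+3\sqrt\xi\,r+3k\gamma r\cdot\frac{2L}M\le\frac r{4M}.\qedhere\]
\end{proof}

\subsubsection{Balancing the demand on the parts}

Let $\nu_c$ be the uniform distribution on $W_c$. When $\bar u(c)>0$, let $\nu_c^u$ be the distribution on $W_c$ proportional to $u$. Set $a_c=\max\{0,e_c(u)-\frac r{4M}\}$, which vanishes when $\bar u(c)\le\delta^2$. Let $e_c^*$ be the mean of $|f^{-1}(c)\cap J|$. It does not depend on $u$, and it is at most $2\gamma Lr/M$.

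We intend to draw $a_c$ of the vertices of $W_c$ from $\nu_c^u$ and the rest from $\nu_c$, and to leave vacant a $\theta$-fraction of the positions for $J$. The resulting \emph{demand} on $V_i$ is
\begin{equation}\label{eq:demand}
\mu_i(u)=\sum_c\Big(a_c\,\nu_c^u(V_i)+\big(e_c(u)-a_c+(1-\theta)e_c^*\big)\nu_c(V_i)\Big).
\end{equation}
This is continuous on $\D$, and $\sum_i\mu_i(u)=(1-\theta')r$, where $\theta'=\theta|J|/r$. Since $\sum_c\nu_c(V_i)=M/r$, we have $\mu_i(u)\le\frac14+2\gamma L<\frac12$ whenever $u_i=0$.

\begin{claim}\label{claim:fixed}
There is $u\in\D$ such that $\mu_i(u)\le1-\theta'+\delta$ for all $i$.
\end{claim}

\begin{proof}
We use the standard reduction of a variational inequality to Brouwer's theorem (see \cite{hs}). The map sending $u$ to the point of $\D$ nearest to $u-\mu(u)$ in Euclidean distance is continuous, so it has a fixed point $u$. This point satisfies $\langle\mu(u),u'-u\rangle\ge0$ for all $u'\in\D$.

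Let $\mu_j$ be the largest demand. Then $\mu_j>\frac12$, so $u_j>0$. If $\mu_i<\mu_j$ then $u_i=1$, since otherwise moving weight from $u_j$ to $u_i$ would violate the inequality. So at least $(1-\delta)r$ parts have demand $\mu_j$, and $\mu_j\le\frac{1-\theta'}{1-\delta}\le1-\theta'+\delta$.
\end{proof}

Fix this $u$. By Chebyshev's inequality, we may fix an outcome of $f$ and the types in which every count in Claim \ref{claim:hom}(3) is within $\xi r$ of its mean. By \eqref{eq:spread}, each $c$ is then the image of at most $3\Delta\gamma Lr/M\le\frac r{8M}$ vertices of $N(J)$. We can therefore partition $V(H)$ into the following \emph{classes}, each with an associated distribution:
\begin{itemize}
\item For each type $(S,\phi)$, an \emph{absorbing} class of all vertices of $J$ with that type. Its distribution is $\nu_{\phi_1}$.
\item For each $c$ with $a_c\ge2\xi r$, a \emph{weighted} class of $\lfloor a_c\rfloor$ vertices from $f^{-1}(c)\setminus(J\cup N(J))$. Its distribution is $\nu_c^u$.
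\item For each $c$ with $e_c(u)>0$, a \emph{plain} class of the remaining vertices of $f^{-1}(c)$. Its distribution is $\nu_c$.
\end{itemize}
Every class has at least $\xi r$ vertices, and the number of classes is bounded in terms of $M_0$. We refine this partition to suit Lemma \ref{lem:blow}. Let $\kappa=4\Delta^5+1$ and $\ell=\lfloor\zeta r\rfloor$.

\begin{claim}\label{claim:cells}
The classes can be split into \emph{cells} $X_1,\dots,X_m$ with $\ell\le|X_j|\le\kappa\ell$, so that condition (2) of Lemma \ref{lem:blow} holds for a graph $R'$ of maximum degree at most $\kappa\Delta$. Moreover, $jj'\in E(R')$ only if $H$ has an edge between $X_j$ and $X_{j'}$.
\end{claim}

\begin{proof}
Order $V(H)$ randomly, and select each vertex that comes first in its ball of radius 4. Each vertex is selected with probability at least $\Delta^{-5}$, and the number selected in a class has variance $O(r)$. So we may assume that at least a $\frac1{2\Delta^5}$-fraction of each class is selected. The balls of radius 2 about the selected vertices are disjoint.

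Group these balls into batches of $\ell$, so that the balls in a batch are isomorphic as rooted graphs with vertices labeled by class. Since $\zeta\ll\xi$, at most $\frac{\xi r}{4\Delta^5}$ balls are left over. Using the isomorphisms, divide each batch into \emph{packets} of $\ell$ corresponding vertices. Each packet lies in one class, and the packets of roots cover at least a $\frac1{4\Delta^5}$-fraction of each class.

Start one cell with each packet of roots. Add the other packets one at a time, and then the remaining vertices one at a time, each to a currently smallest cell of its class. No cell grows beyond $\kappa\ell$. Let $R'$ join two cells if an edge inside one of the batched balls runs between them. Such edges join each packet to at most $\Delta$ others, and each cell contains at most $\kappa$ packets. The roots witness condition (2).
\end{proof}

Let $c_j$ be the value of $f$ on $X_j$, and let $\lambda_j$ be the distribution of its class. Then $\lambda_j(v)\le\delta^{-2}/|W_{c_j}|$ for all $v$, so $\lambda_j(V_i)\le M/(\delta^2r)$. Put $n_j=\lfloor(1-\theta)|X_j|\rfloor$ for absorbing cells and $n_j=|X_j|$ for the others. The class sizes are within $3\xi r$ of the values used in \eqref{eq:demand}, so Claim \ref{claim:fixed} gives
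\begin{equation}\label{eq:load}
\sum_jn_j\lambda_j(V_i)\le1-\theta'+2\delta\qquad\text{for all }i.
\end{equation}

\subsubsection{Choosing the vertices}

Let each part, independently, offer at most one of its vertices to one cell, offering $v$ to cell $j$ with probability $(1+\delta)n_j\lambda_j(v)$. By \eqref{eq:load} this is possible, and each part offers nothing with probability at least $\theta'-3\delta$. Let $Y_j\subset W_{c_j}$ be the set offered to cell $j$.

\begin{claim}\label{claim:offer}
With probability tending to 1 as $r\to\infty$, the following hold:
\begin{enumerate}
\item $|Y_j|=(1+\delta+o(1))n_j$ for all $j$.
\item If cell $j$ is plain and $c_j\notin Z_i$, then $d(v_i,Y_j)\ge\rho/2$.
\item Every good sample accepts at least $0.8\theta'r$ parts that offer nothing.
\item If $c_jc_{j'}\in E(R)$, then $(Y_j,Y_{j'})$ is $(\delta^2,\rho/2)$-dense.
\end{enumerate}
\end{claim}

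\begin{proof}
Statements (1)--(3) follow from Chernoff's inequality and a union bound over $O(r)$ events. For (4), let $D(v,v')=\one_{vv'\in E(G)}-d(W_{c_j},W_{c_{j'}})$ and
\[\Sigma=\sum_{x,x'\in Y_j}\ \sum_{y,y'\in Y_{j'}}D(x,y)D(x,y')D(x',y)D(x',y').\]
Consider the average of the summand when $x,x'$ are drawn from $\lambda_j$ and $y,y'$ from $\lambda_{j'}$, all independently. Fixing $x'$ and $y'$ and applying \eqref{eq:reg} shows that this average is at most $4\eta\delta^{-4}$. Different parts make independent offers, and quadruples with a repeated part contribute $O(r^3)$. Hence
\[\mathbb E\Sigma\le4\eta\delta^{-4}(1+\delta)^4n_j^2n_{j'}^2+O(r^3).\]
One part affects $\Sigma$ by $O(r^3)$, so McDiarmid's inequality gives $\Sigma\le5\eta\delta^{-4}|Y_j|^2|Y_{j'}|^2$ with probability tending to 1.

For $A\subset Y_j$ and $B\subset Y_{j'}$, two applications of Cauchy--Schwarz give $(\sum_{A\times B}D)^4\le|A|^2|B|^2\Sigma$. If $|A|\ge\delta^2|Y_j|$ and $|B|\ge\delta^2|Y_{j'}|$, it follows that $d(A,B)\ge\rho-(5\eta\delta^{-12})^{1/4}\ge\rho/2$.
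\end{proof}

Fix such an outcome. Say that a vertex $v$ \emph{fits} cell $j$ if $d(v,Y_{j'})\ge\rho/2$ for every $R'$-neighbor $j'$ of $j$. By (4) we have the following.
\begin{itemize}
\item[($*$)] If $c_{j_1}$ is adjacent in $R$ to $c_{j'}$ for every $R'$-neighbor $j'$ of $j_2$, then all but at most $\kappa\Delta\delta^2|Y_{j_1}|$ vertices of $Y_{j_1}$ fit cell $j_2$.
\end{itemize}
Taking $j_1=j_2=j$, we may choose a set $Y_j^*\subset Y_j$ of exactly $n_j$ vertices that fit cell $j$.

\subsubsection{Absorbing the unused parts}

An absorbing cell $j$ now has $|X_j|-n_j$ \emph{vacancies}, which we say belong to the sample in its type. The total number of vacancies is $h=\theta'r+O(1)$. It equals the number of \emph{unused} parts, meaning those that meet no $Y_j^*$.

The good samples all have the same number of vacancies, up to a factor $1\pm\delta$. So by Claim \ref{claim:sample}, the samples accepting any given part have at least $h/2$ vacancies between them. By Claim \ref{claim:offer}(3), each good sample accepts at least $h/2$ unused parts. By Hall's theorem, we can therefore match the vacancies perfectly with the unused parts, so that each part is accepted by the sample of its vacancy.

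We fill the vacancies one at a time. Consider a vacancy in a cell $j$ of type $(S,\phi)$, matched with $V_i$. By Claim \ref{claim:sample} and Lemma \ref{lem:walk}, there is a walk $\phi^0,\dots,\phi^p=\phi$ of distinct members of $\K_S$ with $\phi^0_2,\dots,\phi^0_k\notin Z_i$. Let $j_p=j$. For $l<p$, let $j_l$ be a cell of type $(S,\phi^l)$ that has so far given up the fewest vertices.

Every $R'$-neighbor $j'$ of $j_l$ is plain and has $c_{j'}\in\{\phi_2^l,\dots,\phi_k^l\}$. Hence $v_i$ fits cell $j_0$, by Claim \ref{claim:offer}(2). Since $\phi^l$ and $\phi^{l+1}$ differ in one coordinate, $c_{j_l}=\phi_1^l$ is adjacent to $\phi_2^{l+1},\dots,\phi_k^{l+1}$, so ($*$) applies to $j_l$ and $j_{l+1}$. Add $v_i$ to $Y^*_{j_0}$. For each $l<p$, move to $Y^*_{j_{l+1}}$ a vertex of $Y^*_{j_l}\cap Y_{j_l}$ that fits cell $j_{l+1}$. This increases $|Y_j^*|$ by one and changes no other size.

We check that the process never runs out of vertices. Suppose $n_S$ vertices of $J$ have sample $S$. Then $S$ has at most $2\theta n_S$ vacancies, and each takes at most one vertex from the cells of a given type. Since $|\K_S|\le L^k$, each type $(S,\phi)$ has at least $n_S/(2L^k\kappa\ell)$ cells. So no cell gives up more than $4\theta L^k\kappa\ell+1\le\sqrt\theta\,\ell$ vertices, and ($*$) always provides a vertex to move.

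At the end the sets $Y_j^*$ partition a traversal, $|Y_j^*|=|X_j|$, and every vertex of $Y_j^*$ fits cell $j$. Moreover $|Y_j^*\mathbin\triangle Y_j|\le3\sqrt\theta\,|X_j|$. Let $R^*$ join $j$ and $j'$ when $c_jc_{j'}\in E(R)$. Then $(Y_j^*,Y_{j'}^*)$ is $(\theta^{1/4},\rho/4)$-dense for all $jj'\in E(R^*)$, and $d(v,Y^*_{j'})\ge\rho/4$ for all $jj'\in E(R')$ and $v\in Y_j^*$. Since $f$ is a homomorphism, every edge of $H$ goes along $R^*$. As $m\le2/\zeta$ and $\theta\ll\rho,\frac1\Delta$, Claim \ref{claim:cells} and Lemma \ref{lem:blow} show that the traversal contains $H$. \qed

\subsection{Proofs of Theorems \ref{thm:degree}, \ref{thm:band}, and \ref{thm:power}}

For Theorem \ref{thm:degree}, note that every copy of $K_{\Delta+1}$ in $H$ is a component. Let $H_1$ be the union of these components, and let $H_2$ be the rest of $H$. Choose $r_1$ large in terms of $\Delta$ and $\ep$, and then $r_0$ large in terms of $r_1$.

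Suppose $H_2$ has at least $r_1$ vertices and $d_r(G)\ge1-\frac1\Delta+\ep$. By \eqref{eq:ess}, any $r_1$ parts contain a $K_{\Delta+1}$-subtraversal, so we can embed $H_1$ greedily. Theorem \ref{thm:embed}(a), with $k=\Delta$, then embeds $H_2$ in the remaining parts.

Suppose instead that $H_2$ has fewer than $r_1$ vertices and $d_r(G)\ge\alpha_{\Delta+1}+\ep$. Since $H_2$ is $(\Delta+1)$-colorable and $\alpha_{\Delta+1}>1-\frac1\Delta$, we can embed $H_2$ by \eqref{eq:ess}. Then \eqref{eq:kt} embeds $H_1$ in the remaining parts. These two cases prove both statements of Theorem \ref{thm:degree}.

Theorem \ref{thm:band} is Theorem \ref{thm:embed}(b), as we may assume $\Delta\ge k$.

For Theorem \ref{thm:power}, the graph $C_r^{k-1}$ has maximum degree and bandwidth at most $2k-2$. For large $r$, cut the cycle into arcs of $k$ or $k+1$ vertices, with fewer than $k$ of the longer kind, and color each arc $1,2,\dots$ in order. This coloring is proper, so Theorem \ref{thm:band} gives the upper bound. Construction \ref{cons:power} gives the lower bound. \qed

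\section{$F$-factor traversals}\label{sec:factor}

In this section we prove Theorem \ref{thm:factor}. Following \cite{mcg}, we call $G$ \emph{locally $F$-covered} if every part meets a subtraversal copy of $F$. McGuigan showed that this is all one needs to check.

\begin{lemma}[\cite{mcg}, Lemma 5.1]\label{lem:local}
Let $F$ have $t$ vertices. If for all large $r$ every $r$-partite graph $G$ with $d_r(G)>\alpha$ is locally $F$-covered, then $\pi_{rt}(rF)\le\alpha$ for all large $r$.
\end{lemma}

The functions $h_{p,m}$ arise as follows. For $0\le y\le\frac1{\chi-1}$,
\begin{equation}\label{eq:h}
h_{p,m}(y)=\min\{q(w):w\text{ is a distribution on }T_{p,m}\text{ with }w(Q)=y\}.
\end{equation}
Indeed, for $p=0$ the form $q$ is the sum of the squared weights, and for $p=1$ it equals
\[\sum_{a\in A}w(a)^2+(w(P)+y)^2-y^2+\sum_{b\in Q}w(b)^2.\]
In both cases \eqref{eq:h} follows from Cauchy--Schwarz.

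\subsection{The lower bound}

The bound $1-\frac1{\chi-1}$ follows from \eqref{eq:ess}. The other terms in the definition of $z(F)$ come from the next construction, which generalizes those in Section 5 of \cite{mcg}.

\begin{construction}
Suppose $(p,m)$ obstructs $F$. By \eqref{eq:h}, there is a distribution $w$ on $T_{p,m}$ with $q(w)=w(Q)=z_{p,m}$. Let each of $V_1,\dots,V_{rt-1}$ be a copy of $V(T_{p,m})$ weighted by $w$, and join vertices of different parts when their originals are adjacent. Let $V_{rt}=\{v\}$, where $v$ is adjacent to all copies of $A\cup P$. This graph has density $1-z_{p,m}$, and $v$ lies in no copy of $F$.
\end{construction}

\subsection{The upper bound}

Let $\frac1r\ll\frac1{M_0}\ll\eta\ll\rho\ll\ep,\frac1t$, and let $G$ be $r$-partite with $d_r(G)\ge1-z(F)+\ep$. By Lemma \ref{lem:local}, it suffices to find a subtraversal copy of $F$ meeting a given part $V_i$. Define $R$, $\bar w$, $v_i$, and $Z_i$ as in Section \ref{sec:reduced}. The proof of Claim \ref{claim:reduced} gives $q(\bar w),\bar w(Z_i)\le z_0$, where $z_0=z(F)-\frac\ep2$. Apply Lemma \ref{lem:sym} with $k=\chi-1$ to obtain $w'$ and $A,P,Q$.

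We claim that for some $x\in V(F)$ there is a homomorphism $F-x\to R$ mapping $N(x)$ outside $Z_i$. If $|A|\ge\chi-1$, or if $|A|=\chi-2$ and $|P|\ge2$, then $R$ has a $\chi$-clique with at most one vertex in $Z_i$, and a proper coloring of $F$ gives the homomorphism. Otherwise the support of $w'$ induces some $T_{p,m}$, where $p=1$ if $\chi=2$ because $w'(Z_i)<1$. By \eqref{eq:h},
\[z_0\ge q(w')\ge h_{p,m}(w'(Q))\ge h_{p,m}(z_0).\]
Hence $z_{p,m}\le z_0<z(F)$. So $(p,m)$ does not obstruct $F$, which proves the claim.

The vertex $v_i$ is adjacent to at least a $\rho$-fraction of each cluster outside $Z_i$. By the counting lemma, there are at least $c(rn)^{t-1}$ homomorphisms $F\to G$ sending $x$ to $v_i$, where $c>0$ does not depend on $r$ or $n$. At most $t^2(rn)^{t-1}/r$ of them use some part twice. Any of the others is a subtraversal copy of $F$ containing $v_i$. \qed

\section{Proof of Lemma \ref{lem:sym}}\label{sec:lemma}

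\begin{proof}
For a distribution $x$ let $\Phi(x)=\max\{q(x),x(Z)\}$. Let $\mathcal X$ be the component of $\{\Phi\le z_0\}$ containing $w$, which is compact. Choose $w'\in\mathcal X$ minimizing $\Phi$ and, subject to this, with smallest support. Put $z=\Phi(w')$, so that $0<z<\frac1k$. Every minimizer has $q=z$, since otherwise moving a little weight out of $Z$ would lower $\Phi$.

Let $y\ne0$ be a vector with sum zero that vanishes outside the support of $w'$. We use two facts.
\begin{enumerate}
\item[(i)] If $y(Z)\le0$ or $w'(Z)<z$, then $q(y,w')\ge0$. Otherwise a small step in direction $y$ would give a minimizer with $q<z$.
\item[(ii)] We cannot have both $y(Z)\le0$ and $q(y,w')=q(y)=0$. Otherwise we could move in direction $y$ until a weight vanished, without increasing $\Phi$.
\end{enumerate}
Let $Q$ and $B$ be the parts of the support inside and outside $Z$. By (i), $q(a,w')$ takes a constant value $\lambda$ on $B$ and a constant value $\lambda'$ on $Q$. If $Q\ne\emptyset$ then $\lambda'\le\lambda$, with equality when $w'(Z)<z$. Distinct nonadjacent vertices $a,b$ satisfy $q(\one_a-\one_b)=0$, so by (ii) both $B$ and $Q$ are cliques.

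If $B\cup Q$ is a clique, take $A=B$ and $P=\emptyset$. Otherwise (ii) gives $\lambda'<\lambda$, so $w'(Q)=z$. The identity $z=q(w')=(1-z)\lambda+z\lambda'$ then shows that $\lambda>z$.

Suppose some $a\in B$ has a non-neighbor $b$ and a neighbor $b'$ in $Q$. Then
\[z<\lambda=q(a,w')\le w'(a)+z-w'(b'),\]
so $w'(a)>w'(b')$. If every non-neighbor of $b'$ in $B$ were also a non-neighbor of $b$, we would have $q(b,w')\ge q(b',w')-w'(b')+w'(a)>q(b',w')$, which is false. So some $a'\in B$ is adjacent to $b$ but not to $b'$. But then $y=\one_a-\one_b-\one_{a'}+\one_{b'}$ contradicts (ii). Thus $B=A\cup P$, where $A$ is complete to $Q$ and $P$ has no edges to $Q$. This proves (1).

In both cases $w'(P)w'(Q)=zw'(P)$. Using $w'(a)^2\ge2zw'(a)-z^2$, we get
\[z=q(w')\ge\sum_{a\in A}w'(a)^2+2zw'(P)\ge2z(1-z)-|A|z^2.\]
Hence $|A|\ge\frac1z-2>k-2$.

If $P\ne\emptyset$, let $y=w'|_Q/w'(Q)-w'|_P/w'(P)$. Then $q(y,w')=\lambda'-\lambda<0$ and $q(y)\le1+1-2=0$. So $q$ decreases as we move from $w'$ in direction $y$ until $P$ has no weight. In either case we now have a distribution on the clique $A\cup Q$. There $q$ is the sum of the squared weights, which does not increase along the segment to the uniform distribution. This proves (3). It also gives $\frac1{|A\cup Q|}\le z<\frac1k$, which completes (2).
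\end{proof}

\section{Discussion and open problems}\label{sec:end}

Theorem \ref{thm:band} is sharp for powers of cycles, but Construction \ref{cons:power} says nothing about paths or trees. McGuigan (\cite{mcg}, Section 7) tentatively conjectured that $\pi_r(P_r)=\frac{3-\sqrt5}2\approx0.382$ for all $r\ge4$. A modification of the construction behind that conjecture shows that it fails for every $r\ge6$.

\begin{construction}
Let $\alpha=\frac{24-4\sqrt{19}}{17}\approx0.386$. For $i<r$, let $V_i$ contain a vertex $y_i$ of weight $1-\alpha$, and a vertex $x_{i,e}$ of weight $\frac\alpha4$ for each of the four pairs $e\subset[5]$ containing $\min\{i,5\}$. Let $V_r=\{v\}$. The edges are all $y_iy_j$, all $x_{i,e}x_{j,e}$, and all $vx_{i,e}$. The density is $\min\{\alpha,(1-\alpha)^2+\frac{\alpha^2}{16}\}=\alpha$.

A connected traversal contains no $y_i$. After $v$ is deleted, its components correspond to the pairs $e$ that it uses. These pairs cover $[5]$, so there are at least three components. Hence no traversal has a Hamilton path.
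\end{construction}

We do not expect this value to be optimal, and our results give only the upper bound $\frac12+o(1)$.

\begin{question}
What is the limiting critical density for Hamilton paths, and for spanning trees of bounded degree?
\end{question}

Our example for the second bound in Theorem \ref{thm:degree} has a $K_{\Delta+1}$ component. For $\Delta=2$ the same bound is attained asymptotically by the connected graph $C_r$.

\begin{question}
For $\Delta\ge3$, are there connected $r$-vertex graphs $H$ of maximum degree $\Delta$ with $\pi_r(H)=1-\frac1\Delta+o(1)$?
\end{question}

Finally, all our upper bounds are asymptotic, and the regularity lemma makes $r_0$ very large. The lemmas of Section \ref{sec:cores} do not depend on the size of $R$ and apply to $G$ itself. It would be interesting to use them to prove Theorem \ref{thm:degree} without regularity, and with $\Delta$ as large as a small power of $r$.

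\end{document}
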